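\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\vare}{\varepsilon}
\newcommand{\dd}{{\boldsymbol\delta}^1_2}
\newcommand{\rk}{{\rm rk}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\Seq}{{\rm Seq}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\pack}{{\rm pack}}
\newcommand{\std}{{\rm std}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\LO}{{\rm LO}}
\newcommand{\MA}{{\rm MA}}

\newtheorem{theorem}{Theorem}[section]
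\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\begin{document}

\title{Borel sets without perfectly many disjoint translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, under Martin's Axiom, how many pairwise disjoint translations a Borel subset of a perfect Abelian Polish group can have without having a perfect set of them. The threshold equals the threshold for perfect cliques in $\Pi^1_1$ graphs and in $\Sigma^1_2$ graphs, and it has a combinatorial description involving the ordinal $\dd$. It is strictly larger than Shelah's $\lambda_{\omega_1}$, which governs Borel squares and overlapping translations. When $\MA+\con>\aleph_{\omega_1+\omega}$ is obtained by ccc forcing over GCH, the threshold is $\aleph_{\omega_1+2}$, and the infinite packing indices of Borel sets are exactly $\con$ and the cardinals up to $\aleph_{\omega_1+1}$. For empty $n$--wise intersections the threshold there is $\aleph_{\omega_1+n}$. In other models of $\MA+\lambda_{\omega_1}=\aleph_{\omega_1}$ the threshold for pairs is $\aleph_{\omega_2}$, or any prescribed $\aleph_{\gamma+2}$ with $\omega_1\leq\gamma<\omega_2$.
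\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a binary relation on a Polish space. A {\em $\lambda$--square\/} in $R$ is a set $X\times X\subseteq R$ with $|X|=\lambda$, and the square is {\em perfect\/} if $X$ is. Shelah \cite{Sh} identified the cardinal $\lambda_{\omega_1}$ at which large squares in Borel relations begin to produce perfect ones. An analytic relation with a $\lambda_{\omega_1}$--square has a perfect square, while for $\lambda<\lambda_{\omega_1}$ a ccc forcing adds a $\Sigma^0_2$ relation with a $\lambda$--square and no perfect square. One has $\lambda_{\omega_1}\geq\aleph_{\omega_1}$, with equality in ccc extensions of models of GCH. By Kubi\'s and Shelah \cite{KS}, the same cardinal suffices for analytic relations of any finite arity.

Now let $B$ be a Borel subset of a perfect Abelian Polish group $\bbH$. The relation ``$B+x$ and $B+y$ have at least $k$ common points'' is analytic. Work of Ros{\l}anowski and Rykov \cite{RR} and of Ros{\l}anowski and Shelah \cite{RS1,RS2,RS3,RS4} shows that $\lambda_{\omega_1}$ remains the right cardinal for it, for a wide range of $k$. The opposite relation
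\[\std_k(B)=\{(x,y)\in\bbH\times\bbH:|(B+x)\cap(B+y)|\leq k\}\]
is coanalytic, and much less is known about it. Sets with perfectly many disjoint translations were studied by Balcerzak, Ros{\l}anowski and Shelah \cite{BRS}. Whether uncountably many disjoint translations yield perfectly many is asked in \cite[Problem 7.7]{RS3}. The introduction to that paper raises the wider question of whether the theory of \cite{Sh} has a counterpart for disjointness. Banakh, Lyaskovska and Repov\v{s} \cite{BLR}, following a question of Omiljanowski, asked which cardinals can be packing indices of Borel sets. They also asked for the possible values of the square number $\mathfrak{sq}(\Pi^1_1)$ of coanalytic relations. The upper bound available for these problems is the theorem of \cite{Sh} on $\aleph_1$--Souslin relations, whose hypothesis fails for all $\lambda<\aleph_{\omega_2}$.

In this paper we find the exact threshold. Let $2\leq n<\omega$ and let $k\leq\aleph_0$ be a cardinal. Call $X\subseteq\bbH$ an {\em $(n,k)$--packing for $B$\/} if
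\[|(B+x_0)\cap\ldots\cap(B+x_{n-1})|\leq k\quad\mbox{ for all distinct }x_0,\ldots,x_{n-1}\in X.\]
Let $\pack_{n,k}(B)$ be the supremum of the sizes of such sets, so $\pack_{2,0}$ is the packing index of \cite{BLR}. We define a cardinal $\lambda^{(n)}\geq\lambda_{\omega_1}^{+n}$ in combinatorial terms, and prove the following for every $\bbH$ and $k$.
\begin{enumerate}
\item[(A)] A Borel set with an $(n,k)$--packing of size $\lambda^{(n)}$ has a perfect one. If $\lambda<\lambda^{(n)}$ and $\MA_\lambda$ holds, then some $G_\delta$ set has an $(n,k)$--packing of size $\lambda$ but no perfect one (Theorem \ref{main}).
\item[(B)] In a ccc extension of a model of GCH satisfying $\MA+\con\geq\aleph_{\omega_1+n}$, we have $\lambda^{(n)}=\aleph_{\omega_1+n}$. The infinite values of $\pack_{n,k}$ on Borel sets are then exactly $\con$ and the $\aleph_\gamma$ with $\gamma<\omega_1+n$ (Theorem \ref{gch}).
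\item[(C)] It is consistent with $\MA+\lambda_{\omega_1}=\aleph_{\omega_1}+\con>\aleph_{\omega_2}$ that $\lambda^{(2)}=\aleph_{\omega_2}$. It is also consistent that $\lambda^{(2)}=\aleph_{\gamma+2}$, for any given $\gamma$ with $\omega_1\leq\gamma<\omega_2$ (Theorem \ref{vary} and Conclusion \ref{values}).
\end{enumerate}
So disjointness does have a complete theory, but with a different cardinal. That cardinal depends on the arity, and it is not determined by $\lambda_{\omega_1}$.

Here is the reason. A coanalytic $n$--ary relation is an increasing union of $\aleph_1$ Borel ones, so it attaches a countable ordinal to each $n$--tuple from a clique, but no further ordinals to longer tuples. We show that this is its only limitation. Any $\Sigma^1_2$ requirement on tuples of any length can be imposed on all cliques, provided the countable ordinals involved are bounded by those attached to $n$--tuples. Whether such bounds exist is a question of partition calculus.

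In the second section we introduce $\lambda^{(n)}$ and prove the upper bounds. Our rankings are a form of the splitting rank of \cite{Sh}, and the approximations in Theorem \ref{torank} follow \cite{Sh,KS}. The new features are domination and the role of $\dd$. The third section passes from coanalytic graphs to translations, by way of a simple case of the problem on difference sets studied in \cite[Section 3]{RS3}. The fourth section contains the main forcing construction, whose amalgamation step goes back to \cite{Sh,KS}. We prove (A) in the fifth section, and (B) and (C) in the sixth. Some consequences and problems are collected at the end.
\bigskip

\noindent{\bf Notation}:\qquad We follow Jech \cite{J} and Kechris \cite{K}, except that, as in \cite{RS3}, the larger of two conditions is the stronger. Pointclasses are boldface, perfect sets are non-empty, and $n\geq 2$ is a fixed integer.
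\begin{enumerate}
\item $\fin(X)$ is the set of non-empty finite subsets of $X$. The set of injective $m$--tuples from $X$ is $X^{\langle m\rangle}$, and $\Seq(X)=\bigcup_{0<m<\omega}X^{\langle m\rangle}$. Restriction of a tuple of sequences is taken entry by entry.
\item An {\em $n$--graph\/} on $Y$ is a set $G\subseteq Y^{\langle n\rangle}$ closed under permutations of the entries. A set $X$ is a {\em $G$--clique\/} if $X^{\langle n\rangle}\subseteq G$. Borel isomorphisms preserve the existence of perfect cliques, so we move freely between uncountable Polish spaces.
\item $\LO$ and $\WO$ are the sets of reals coding linear orders and well-orders of subsets of $\omega$. For $r\in\WO$, $|r|$ is its order type.
\item $\dd$ is the supremum of the lengths of $\Delta^1_2$ prewellorderings of the reals. We have $\omega_1<\dd\leq\omega_2$, the second inequality by the Kunen--Martin theorem (see \cite{Mo}). Lexicographic sums and products show that $\dd$ is closed under $\vare\mapsto\vare+1$ and $\vare\mapsto\omega\cdot(1+\vare)$. In particular the supremum is not attained.
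\item We use Mycielski's theorem \cite[19.1]{K} in this form: if $Y$ is a perfect Polish space and $D_i\subseteq Y^{m_i}$ are comeager ($i<\omega$), then some Cantor set $C\subseteq Y$ satisfies $C^{\langle m_i\rangle}\subseteq D_i$ for all $i$.
\end{enumerate}

\section{Splitting rank with $\aleph_1$ colours}
We first recall the rank of \cite{Sh}, in the version of \cite[Section 2]{RS3}.

\begin{definition}
Let $M$ be a model with a countable vocabulary and let $w\in\fin(M)$. A {\em test\/} for $w$ is a pair $(a,\varphi)$, where $a\in w$ and $\varphi(x)$ is a quantifier free formula with parameters in $w\setminus\{a\}$ which is satisfied by $a$. We declare that
\begin{itemize}
\item $\rk(w)\geq 0$ if in every test $\varphi$ has uncountably many solutions,
\item $\rk(w)\geq\delta+1$ if in every test $\varphi$ has a solution $a^*\notin w$ such that $\rk(w\cup\{a^*\})\geq\delta$,
\item for limit $\delta$, $\rk(w)\geq\delta$ if $\rk(w)\geq\gamma$ for all $\gamma<\delta$.
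\end{itemize}
We put $\rk(w)=-1$ when $\rk(w)\geq 0$ fails. Then $\lambda_{\omega_1}$ is the least cardinal carrying no such model in which $\rk$ is bounded by a countable ordinal.
\end{definition}

By \cite[Proposition 2.4]{RS3}, $\lambda_{\omega_1}\geq\aleph_{\omega_1}$. We will work with witnesses to the rank instead of models, and allow $\aleph_1$ of them.

\begin{definition}
Let $X$ be a set and $m<\omega$.
\begin{enumerate}
\item For $c:[X]^m\to\omega_1$ and finite $w\subseteq X$ with $|w|\geq m$, put
\[c[w]=\max\{c(e):e\in[w]^m\}.\]
A function $g:\fin(X)\to\omega_1$ is {\em $m$--dominated\/} if there is such a $c$ with $g(v)\leq c[w]$ whenever $v\subseteq w$ are in $\fin(X)$ and $|w|\geq m$.
\item Suppose $d(w)\in w$ and $f(w)<\omega_1$ for $w\in\fin(X)$. Distinct sets $w,w'$ are {\em twins\/} if $w\setminus\{d(w)\}=w'\setminus\{d(w')\}$ and $f(w)=f(w')$. The triple $(d,f,\rho)$ is an {\em $\vare$--ranking of $X$\/} if $\rho:\omega_1\to\vare$ and
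\begin{enumerate}
\item[$(\circledast)$] $\rho(f(w\cup w'))<\rho(f(w))$ for all twins $w,w'$.
\end{enumerate}
The ranking is {\em $m$--dominated\/} if $f$ is. We call $f(w)$ the {\em colour\/} of $w$.
\end{enumerate}
\end{definition}

In (1) it is enough to check the case $v=w$, because $c(e)$ may be increased so as to bound $g$ on the subsets of $e$. A $0$--dominated function is just a bounded one. Rankings and domination pass to subsets of $X$.

\begin{observation}\label{ctble}
A set $X$ has a $0$--dominated ranking if and only if $|X|<\lambda_{\omega_1}$. In that case it has an $\vare$--ranking for some $\vare<\omega_1$, and it has a $0$--dominated ranking whose third component is $\rho_*(\omega\cdot\xi+i)=\xi$ {\rm (}$\xi<\omega_1$, $i<\omega${\rm )}.
\end{observation}

\begin{proof}
Suppose only countably many colours occur. Collapse their $\rho$--values onto a countable ordinal $\vare$, and rename the $i$-th colour $\omega\cdot\xi+i$, where $\xi$ is its new $\rho$--value. This gives the second assertion.

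Given such a ranking, let $M$ have, for each $m$ and each occurring colour $\xi$, the relation ``$x_0,\ldots,x_m$ are distinct, form a set $w$ of colour $\xi$, and $d(w)=x_0$''. Using $(\circledast)$, induction on $\beta$ shows that $\rk(w)\geq\beta$ implies $\rho(f(w))\geq\beta$. So $\rk$ is bounded by a countable ordinal.

Conversely, let $\rk$ be so bounded in a model on $X$. For each $w$ choose a test $(d(w),\varphi)$ witnessing that $\rk(w)$ is no larger than it is, listing the parameters according to a fixed linear order of $X$. Let the colour of $w$ record $\rk(w)$ and the parameter-free formula underlying $\varphi$. If $\rk(w)=-1$, let it also record the index of $d(w)$ in a fixed enumeration of the countable solution set. Sets of rank $-1$ have no twins, and twins of rank $\delta\geq 0$ have a union of rank less than $\delta$. So $1+\rk$ may serve as $\rho$.
\end{proof}

\begin{lemma}\label{stepup}
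Suppose that every $\beta<\lambda$ has an $m$--dominated $\vare$--ranking $(d_\beta,f_\beta,\rho)$, with $\rho$ independent of $\beta$. Then $\lambda$ has an $(m+1)$--dominated $(\vare+1)$--ranking.
\end{lemma}

\begin{proof}
Give singletons the colour $0$. If $|w|\geq 2$, $\beta=\max(w)$ and $v=w\setminus\{\beta\}$, put $d(w)=d_\beta(v)$ and $f(w)=1+f_\beta(v)$. Let $\rho'(0)=\vare$ and $\rho'(1+\xi)=\rho(\xi)$.

Clause $(\circledast)$ is clear for singletons. Larger twins have the same maximum $\beta$, and removing it leaves twins for $(d_\beta,f_\beta)$, so $(\circledast)$ holds for them too. If $c_\beta$ dominates $f_\beta$, then $f$ is dominated by $c(e)=1+c_{\max(e)}(e\setminus\{\max(e)\})$.
\end{proof}

The next lemma is Morley's use of the Erd\H{o}s--Rado theorem, adapted to forcing extensions as in \cite[Section 1]{Sh}.

\begin{lemma}\label{morley}
Let $\bV$ be an extension of $\bV_0$ by an $\aleph_2$--cc forcing which preserves $\omega_1$ (possibly the trivial one). Put $\theta_\beta=(\beth_{\omega\cdot(1+\beta)})^{\bV_0}$. If $\vare<\omega_2$ and a cardinal $\lambda$ has an $\vare$--ranking in $\bV$, then $\lambda\leq\theta_\vare$.
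\end{lemma}

\begin{proof}
Work in $\bV_0$, above a condition forcing that some names give an $\vare$--ranking $(d,f,\rho)$ of $\lambda$. For $w\in\fin(\lambda)$ let $r(w)<\vare$ be the least ordinal which some condition forces to be $\rho(f(w))$. Fix such a condition $p_w$ which also decides $f(w)$ and the position of $d(w)$ in the increasing enumeration of $w$. Let $t(w)$ be the triple consisting of $r(w)$, this colour and this position. The function $t$ takes at most $\aleph_1$ values. We prove by induction on $\beta$:
\begin{enumerate}
\item[$(\odot)_\beta$] if $Y\subseteq\lambda$, $|Y|\geq\theta_\beta$, $m\geq 1$ and $t$ is constant on $[Y]^m$, then $r\geq\beta$ on $[Y]^m$.
\end{enumerate}
Only the successor step needs an argument. Let $|Y|\geq\theta_{\beta+1}$. By the Erd\H{o}s--Rado theorem there is $Y'\subseteq Y$ of size $\theta_\beta$ such that $t$ is constant on $[Y']^{m+1}$. By $(\odot)_\beta$ we have $r\geq\beta$ there.

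Let $j$ be the position recorded by $t$ on $[Y]^m$. As $|Y'|>\aleph_2$, there are distinct $w_i\in[Y']^m$ ($i<\omega_2$) whose increasing enumerations differ only at the place $j$. For some $i\neq i'$ the conditions $p_{w_i},p_{w_{i'}}$ have a common extension, and it forces that $w_i,w_{i'}$ are twins. Hence $\beta\leq r(w_i\cup w_{i'})<r(w_i)$, proving $(\odot)_{\beta+1}$.

If $\lambda>\theta_\vare$, then $t$ is constant on the singletons of a set of size $\theta_\vare$. Now $(\odot)_\vare$ contradicts $r<\vare$.
\end{proof}

\begin{definition}
$\lambda^{(n)}$ is the least cardinal which has no $n$--dominated $\vare$--ranking for any $\vare<\dd$.
\end{definition}

\begin{proposition}\label{bounds}
\begin{enumerate}
\item $\lambda_{\omega_1}^{+n}\leq\lambda^{(n)}\leq\beth_{\dd}$.
\item If $\bV$ is a ccc extension of $\bW$ and $\theta=\lambda_{\omega_1}^{\bV}$, then in $\bV$ we have $\lambda^{(n)}\leq(\beth_{n-1}(\theta)^+)^{\bW}$.
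\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad By \ref{ctble} and \ref{stepup}, $\lambda_{\omega_1}$ has a $1$--dominated $(\omega_1+1)$--ranking. Applying \ref{stepup} another $n-1$ times gives an $n$--dominated $(\omega_1+n)$--ranking of $\lambda_{\omega_1}^{+(n-1)}$. The upper bound is Lemma \ref{morley} for the trivial forcing.
\medskip

\noindent(2)\quad Suppose $\lambda=(\beth_{n-1}(\theta)^+)^{\bW}$ has in $\bV$ a ranking dominated by $c:[\lambda]^n\to\omega_1$. By the ccc we may increase $c$ to a function in $\bW$. The Erd\H{o}s--Rado theorem in $\bW$ gives $Y$ of size $\theta$ with $c$ constant on $[Y]^n$. The restriction of the ranking to $Y$ is $0$--dominated, contradicting \ref{ctble}.
\end{proof}

\begin{theorem}\label{torank}
Let $G$ be a $\Sigma^1_2$ $n$--graph on a Polish space, with no perfect clique. Then there is $\vare<\dd$ such that every $G$--clique has an $n$--dominated $\vare$--ranking.
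\end{theorem}

\begin{proof}
We may assume that the space is $\can$. Shoenfield's construction (see \cite[Chapter 25]{J}) gives a tree $T$ on $2^n\times(\omega\times\omega_1)$ whose projection is $G$. Whether a node belongs to $T$ depends only on its integer coordinates and on the order relations among its ordinal coordinates.

An {\em approximation\/} is a triple $\ba=(m,u,\tau)$, where $\emptyset\neq u\subseteq{}^m2$ and $\tau$ assigns to each $\bar s\in u^{\langle n\rangle}$ a sequence $\tau(\bar s)$ of length $m$ with $(\bar s,\tau(\bar s))\in T$. The {\em age\/} of $s\in u$ is the least $j\leq m$ such that no other member of $u$ extends $s\rest j$. Let $\nu(\ba)$ be the lexicographically first member of $u$ of minimal age. For $\ba'=(m',u',\tau')$ we write $\ba'\vtl\ba$ if
\begin{itemize}
\item $m<m'$ and $u=\{s\rest m:s\in u'\}$,
\item $\nu(\ba)$ has exactly two extensions in $u'$, and every other member of $u$ has exactly one,
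\item $\tau(\bar s\rest m)\subseteq\tau'(\bar s)$ whenever $\bar s\in(u')^{\langle n\rangle}$ and $\bar s\rest m$ is injective.
\end{itemize}
In this situation the two extensions of $\nu(\ba)$ have age greater than $m$. Every other member of $u'$ has the same age as its restriction.

\begin{claim}
The relation $\vtl$ is well founded.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose $\ba_{i+1}\vtl\ba_i=(m_i,u_i,\tau_i)$ for all $i<\omega$, and let
\[P=\{x\in\can:x\rest m_i\in u_i\mbox{ for all }i\}.\]
Each member of each $u_i$ extends to a point of $P$. If $x\in P$ were isolated, then from some $i_0$ on we would have $x\rest m_i\neq\nu(\ba_i)$, and $x\rest m_i$ would have a constant age $j\leq m_{i_0}$. Each later step would then split a node of age at most $j$, so the number of such nodes would decrease forever. Hence $P$ is perfect. For $\bar x\in P^{\langle n\rangle}$ the sequences $\tau_i(\bar x\rest m_i)$ are eventually defined and increasing, so they witness $\bar x\in G$. Thus $P$ is a perfect clique, a contradiction.
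\end{proof}

\begin{claim}
The $\vtl$--ranks of approximations are bounded by some $\vare<\dd$.
\end{claim}

\begin{proof}[Proof of the Claim]
An approximation is described by a natural number and a finite tuple of countable ordinals. Well-order approximations first by the number and then lexicographically by the tuple. The resulting Kleene--Brouwer order on the tree of finite $\vtl$--descending sequences is a well-order, and its length exceeds every $\vtl$--rank.

A descending sequence is again described by a natural number and a tuple of countable ordinals. Both the legitimacy of a description and the comparison of two descriptions depend only on the numbers and on order relations among the ordinals. Replacing ordinals by codes in $\WO$, we obtain a $\Pi^1_1$ prewellordering of a $\Pi^1_1$ set. Putting all other reals at the bottom gives a $\Delta^1_2$ prewellordering which is at least as long.
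\end{proof}

Fix an injection $j$ of the set of approximations into $\omega_1$. Let $\rho(j(\ba))$ be the $\vtl$--rank of $\ba$, and let $\rho$ be $0$ elsewhere. Given a clique $X$, choose for each $\bar x\in X^{\langle n\rangle}$ a sequence $b_{\bar x}$ such that $(\bar x,b_{\bar x})$ is a branch of $T$. For $w\in\fin(X)$ let $m$ be least such that the points of $w$ have distinct restrictions to $m$. These restrictions, together with the sequences $b_{\bar x}\rest m$ for $\bar x\in w^{\langle n\rangle}$, form an approximation $\ba(w)$. Put $f(w)=j(\ba(w))$, and let $d(w)$ be the point of $w$ extending $\nu(\ba(w))$.

Suppose $w,w'$ are twins. Then $\ba(w)=\ba(w')$, and $d(w),d(w')$ are distinct points extending $\nu(\ba(w))$. An $n$--tuple from $w\cup w'$ whose restriction to $m$ is injective lies in $w$ or in $w'$. Therefore $\ba(w\cup w')\vtl\ba(w)$, and $(\circledast)$ holds.

Finally, for $e\in[X]^n$ let $\zeta(e)<\omega_1$ bound the ordinals occurring in $b_{\bar x}$ for $\bar x\in e^{\langle n\rangle}$. Let $c(e)$ be the supremum of $j(\ba)$ over the countably many approximations all of whose ordinals are at most $\zeta(e)$. If $|w|\geq n$ and $e\in[w]^n$ maximizes $\zeta$, then $f(w)\leq c(e)$. So the ranking is $n$--dominated.
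\end{proof}

\section{Differences and translations}
In this section $\bbH$ is a perfect Abelian Polish group. We fix a bounded, invariant, compatible metric on it. Such a metric is complete, by a theorem of Klee \cite{Kl}. The open ball with centre $x$ and radius $r$ is denoted $U(x,r)$.

\begin{lemma}\label{cantor}
There are a Cantor set $C\subseteq\bbH$ and $q\in\{0,2,3,\ldots\}$ such that, for distinct $c_i\in C$ and integers $m_i$, a finite sum $\sum m_ic_i$ is $0$ if and only if every $m_i$ is a multiple of $q$.
\end{lemma}

\begin{proof}
Each $\bbH_m=\{x:mx=0\}$ is a closed subgroup, so it is open or nowhere dense. The integers $m$ for which it is open form an ideal $q\mathbb Z$, and $q\neq 1$ since $\bbH$ is not discrete. The open subgroup $\bbH_q$ is perfect. Suppose some $m_j$ is not a multiple of $q$. Then the closed set $\{\bar x:\sum m_ix_i=0\}$ is nowhere dense in the relevant power of $\bbH_q$, because each of its non-empty sections in the $j$-th direction lies in a coset of $\bbH_{m_j}$. Apply Mycielski's theorem in $\bbH_q$.
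\end{proof}

Fix such a set $C$ and put $K=C-C$. Every element $x$ of the group generated by $C$ has a well defined {\em support\/} $\supp(x)$, consisting of the members of $C$ whose coefficients in $x$ are non-zero modulo $q$. For distinct $c,c'\in C$ we have $\supp(c-c')=\{c,c'\}$.

\begin{lemma}\label{diff}
\begin{enumerate}
\item The compact set $K$ is nowhere dense.
\item If $X$ is infinite and $X-X\subseteq K$, then $X\subseteq(g+C)\cup(g'-C)$ for some $g,g'\in\bbH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Otherwise $K-K$ is a neighbourhood of $0$ whose members have supports of size at most $4$. But $C$ is perfect, so there are arbitrarily small sums $(c_0-c_1)+(c_2-c_3)+(c_4-c_5)$ with $c_0,\ldots,c_5\in C$ distinct.
\medskip

\noindent(2)\quad Fix $x_0\in X$. For $x\in X\setminus\{x_0\}$ the sets $\supp(x-x_0)$ have two elements. Any two of them meet, since otherwise some $x-x'\in K$ would have a support of size $4$. Each of them arises from at most two points $x$, so there are infinitely many of them. Hence they have a common element $c$, and $X-x_0\subseteq(C-c)\cup(c-C)$.
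\end{proof}

\begin{lemma}\label{nets}
For each $r>0$ there are $N,N'\subseteq\bbH$ and $\delta>0$ such that every point of $\bbH$ is at distance less than $r$ from each of $N,N'$, and $\dist(y-y',K)\geq\delta$ for all $y\in N$ and $y'\in N'$.
\end{lemma}

\begin{proof}
First we note:
\begin{enumerate}
\item[$(\oplus)$] for each $t>0$ there is $t'>0$ such that every ball of radius $t$ contains a ball of radius $t'$ disjoint from $K$.
\end{enumerate}
Indeed, cover $K$ by finitely many balls $U_i$ of radius $t/4$, and in each choose a ball missing $K$. Let $t'<t/2$ be below the radii of the chosen balls. Either $U(x,t/2)$ misses $K$, or $U(x,t)$ contains some $U_i$. This proves $(\oplus)$. By invariance, the same $t'$ works for every set $y-K$.

Let $N$ be a maximal set whose points are at mutual distances at least $r$. Suppose $K$ is covered by $p$ balls of radius $r/4$. If $U(x,r/4)$ meets $y-K$, then $y$ belongs to $x+K+U(0,r/4)$, a set covered by $p$ balls of radius $r/2$. So $U(x,r/4)$ meets at most $p$ of the sets $y-K$ with $y\in N$. Applying $(\oplus)$ $p$ times, we find $\delta>0$, independent of $x$, such that $U(x,r/4)$ contains a ball of radius $\delta$ disjoint from $N-K$. Let $N'$ be the set of centres of all such balls.
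\end{proof}

\begin{lemma}\label{generic}
Let $h_0,\ldots,h_{n-1}:\baire\to\bbH$ be continuous. There is a continuous $b:\baire\to\bbH$ such that the maps $b_i=b-h_i$ have $G_\delta$ ranges and
\begin{enumerate}
\item[$(\otimes)$] $b_i(z)-b_j(z')\notin K$ whenever $z\neq z'$ and $i,j<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous maps $b:\baire\to\bbH$ form a complete metric space under the uniform metric. For a basic clopen set $O\neq\baire$ and $i,j<n$, consider the set of those $b$ for which
\[\inf\{\dist(b_i(z)-b_j(z'),K):z\in O,\ z'\notin O\}>0.\]
It is clearly open. To see that it is dense, let $b$ and $r>0$ be given, and take $N,N'$ from Lemma \ref{nets}. Since $\baire$ is zero-dimensional and Lindel\"of, there is a locally constant $\psi$ which on $O$ takes values in $N$ and is within $r$ of $b_i$, and off $O$ takes values in $N'$ and is within $r$ of $b_j$. The map equal to $\psi+h_i$ on $O$ and to $\psi+h_j$ off $O$ lies in our set and is within $r$ of $b$.

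By the Baire theorem some $b$ lies in all these countably many sets, and it satisfies $(\otimes)$. As $0\in K$, the images of $O$ and of its complement under $b_i$ are at a positive distance. So $b_i$ is a homeomorphic embedding, and its range is $G_\delta$.
\end{proof}

\begin{theorem}\label{transl}
For every $\Pi^1_1$ $n$--graph $G$ on $C$ there is a $G_\delta$ set $B\subseteq\bbH$ such that:
\begin{enumerate}
\item every $G$--clique is an $(n,0)$--packing for $B$,
\item if $X$ is an infinite $(n,\aleph_0)$--packing for $B$, then $G$ has a clique of size $|X|$, and if $X$ is perfect then $G$ has a perfect clique.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\bar c\in C^{\langle n\rangle}$ and $\bar x$ is $g+\bar c$ or $g-\bar c$, then
\begin{enumerate}
\item[$(\boxdot)$] $\bigcup_{i\neq j}\supp(x_i-x_j)=\{c_0,\ldots,c_{n-1}\}$.
\end{enumerate}
Let $\cA=\bbH^{\langle n\rangle}\setminus\{g+\bar c:g\in\bbH,\ \bar c\in G\}$. This set is invariant under translations and permutations, and it is non-empty as $K\neq\bbH$. By $(\boxdot)$ it is the union of two sets: the injective tuples which are not translations of tuples from $C$, and the translations of tuples from $C^{\langle n\rangle}\setminus G$. The first set is open because $C$ is compact, and the second is analytic. So $\cA$ is analytic.

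Choose a continuous surjection $h=(h_0,\ldots,h_{n-1}):\baire\to\cA$ with uncountable fibres. Take $b$ from Lemma \ref{generic}, and put $B=\bigcup_{i<n}\rng(b_i)$.
\medskip

\noindent(1)\quad Suppose $\bar c\in G$ and $g\in\bigcap_{i<n}(B+c_i)$. Write $g-c_i=b_{j(i)}(z_i)$. The differences of these points lie in $K$, so by $(\otimes)$ all the $z_i$ equal a single $z$. Then $h_{j(i)}(z)=(b(z)-g)+c_i$ for all $i<n$. Hence $j$ is a permutation and $h(z)$ is a translation of a member of $G$. This contradicts $h(z)\in\cA$.
\medskip

\noindent(2)\quad If $h(z)=\bar x$, then $b(z)=b_i(z)+x_i\in B+x_i$ for all $i<n$. On a fibre of $h$ the map $b=b_0+h_0$ is injective. So $\bigcap_{i<n}(B+x_i)$ is uncountable for every $\bar x\in\cA$.

Consequently, every tuple in $X^{\langle n\rangle}$ is a translation of a member of $G$, and in particular $X-X\subseteq K$. By \ref{diff}(2), $X$ has a subset of size $|X|$ of the form $g+Y$ or $g-Y$, with $Y\subseteq C$. If $X$ is perfect, we may take $Y$ closed and uncountable, and then shrink it to a perfect set. By $(\boxdot)$, $Y$ is a $G$--clique.
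\end{proof}

\section{Forcing for laws on finite tuples}
We now show how a graph can impose conditions on all finite tuples from its cliques.

\begin{definition}
A {\em labelling\/} of $X$ is a function $F:\Seq(X)\to\baire$. For $\bar x\in X^{\langle m\rangle}$ put
\[F[\bar x]=\langle F(\bar x\circ\sigma):\sigma\in\Seq(m)\rangle.\]
A {\em law\/} is a pair $(m,R)$ with $0<m<\omega$ and $R\subseteq(\baire)^{\Seq(m)}$. It is closed, $\Sigma^1_2$, and so on, if $R$ is. We say that $F$ {\em obeys the law on\/} $Y\subseteq X$ if $F[\bar x]\in R$ for all $\bar x\in Y^{\langle m\rangle}$.

The labelling $F$ is {\em $n$--dominated\/} if there is an $n$--dominated $g:\fin(X)\to\omega_1$ such that for each $\xi<\omega_1$ the set $\{F(\bar x):g(\rng(\bar x))\leq\xi\}$ is countable.
\end{definition}

Through a fixed homeomorphism $\baire\cong(\baire)^\omega$, one label may carry countably many reals and integers.

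\begin{lemma}\label{closed}
Assume $\MA_\lambda$, and let $F$ be a labelling of the infinite cardinal $\lambda$. There are a $\Sigma^0_2$ $2$--graph $\Gamma$ on $\baire$, a Borel labelling $F^*$ of $\baire$, and distinct reals $y_\alpha$ $(\alpha<\lambda)$ such that:
\begin{enumerate}
\item the $y_\alpha$ form a $\Gamma$--clique, and $F^*(y_{\alpha_0},\ldots,y_{\alpha_{m-1}})=F(\bar\alpha)$ for all $\bar\alpha\in\Seq(\lambda)$,
\item every closed law obeyed by $F$ on $\lambda$ is obeyed by $F^*$ on every infinite $\Gamma$--clique.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em pattern of level $\ell$\/} is a triple $(V,E,\Phi)$, where $V\subseteq{}^\ell\omega$ is finite, $E\subseteq[V]^2$ and $\Phi:\Seq(V)\to{}^\ell\omega$, such that some injection $\pi:V\to\lambda$ satisfies
\[\Phi(\bar s)=F(\pi\circ\bar s)\rest\ell\quad\mbox{ for all }\bar s\in\Seq(V).\]
We say that such a $\pi$ {\em realizes\/} the pattern. There are only countably many patterns.

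A condition $p\in\bbP$ consists of $m^p<\omega$, patterns $(V^p_\ell,E^p_\ell,\Phi^p_\ell)$ of the levels $\ell\leq m^p$, and an injection $\pi^p$ realizing the last one. We demand:
\begin{enumerate}
\item[$(\boxtimes)$] if $\ell<m^p$, $u\subseteq V^p_{\ell+1}$, $|u|\geq 2$ and $[u]^2\subseteq E^p_{\ell+1}$, then $s\mapsto s\rest\ell$ maps $u$ injectively into $V^p_\ell$, and $\Phi^p_\ell(\bar s\rest\ell)\subseteq\Phi^p_{\ell+1}(\bar s)$ for all $\bar s\in\Seq(u)$.
\end{enumerate}
Write $w^p=\rng(\pi^p)$ and $s^p_\alpha=(\pi^p)^{-1}(\alpha)$. Declare $p\leq q$ if
\begin{itemize}
\item the sequence of patterns of $q$ extends that of $p$,
\item $w^p\subseteq w^q$, and $s^p_\alpha\subseteq s^q_\alpha$ for $\alpha\in w^p$,
\item $\{s^q_\alpha\rest\ell,s^q_\beta\rest\ell\}\in E^q_\ell$ whenever $\alpha,\beta\in w^p$ are distinct and $m^p<\ell\leq m^q$.
\end{itemize}
This is a partial order. It is non-empty, since the empty pattern of level $0$ gives a condition.

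\begin{claim}\label{amalg}
Suppose $p,q$ have the same sequence of patterns, and $s^p_\alpha=s^q_\alpha$ for $\alpha\in w^p\cap w^q$. Let $w\supseteq w^p\cup w^q$ be a finite subset of $\lambda$. Then there is $r\geq p,q$ with $w^r=w$ and $m^r=m^p+1$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $m=m^p$. Choose distinct $s_\alpha\in{}^{m+1}\omega$ for $\alpha\in w$, extending $s^p_\alpha$ and $s^q_\alpha$ where these are defined. Add the pattern of level $m+1$ with vertices $s_\alpha$ which is realized by $s_\alpha\mapsto\alpha$ and has
\[E=\big\{\{s_\alpha,s_\beta\}:\{\alpha,\beta\}\in[w^p]^2\cup[w^q]^2\big\}.\]
If $|u|\geq 2$ and $[u]^2\subseteq E$, then the indices of the members of $u$ all lie in $w^p$ or all lie in $w^q$. So restriction to $m$ is injective on $u$. For a tuple from $u$ with indices $\bar\alpha$, the two labels compared in $(\boxtimes)$ are $F(\bar\alpha)\rest m$ and $F(\bar\alpha)\rest(m+1)$. Thus $(\boxtimes)$ holds, and the new condition extends $p$ and $q$.
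\end{proof}

By the $\Delta$--system lemma, any uncountable set of conditions contains two as in the Claim, so $\bbP$ is ccc. Taking $p=q$ shows that each set $\{p:\alpha\in w^p,\ m^p\geq m\}$ is dense. Let $\mathcal F$ be a filter meeting all these sets. It yields patterns $(V_\ell,E_\ell,\Phi_\ell)$ for all $\ell<\omega$, and distinct reals $y_\alpha=\bigcup\{s^p_\alpha:p\in\mathcal F,\ \alpha\in w^p\}$. Put
\[\Gamma=\{(x,y):\{x\rest\ell,y\rest\ell\}\in E_\ell\mbox{ for all but finitely many }\ell\}.\]
If the sequences $\Phi_\ell(\bar x\rest\ell)$ are defined and increasing from some $\ell$ on, let $F^*(\bar x)$ be their limit. Otherwise let it be the zero sequence. The function $F^*$ is Borel.

Let $u$ be a finite $\Gamma$--clique with at least two points. By $(\boxtimes)$, for all large $\ell$ the points of $u$ have distinct restrictions in $V_\ell$, and
\begin{enumerate}
\item[$(\boxplus)$] $F^*(\bar x)\rest\ell=\Phi_\ell(\bar x\rest\ell)$ for all $\bar x\in\Seq(u)$.
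\end{enumerate}
By the definition of the order, the $y_\alpha$ form a $\Gamma$--clique. Now $(\boxplus)$ at the levels $m^p$, $p\in\mathcal F$, gives (1).

For (2), let $\bar x$ be an injective $m$--tuple from an infinite clique. Every pattern is realized, so by $(\boxplus)$, for each large $\ell$ there is $\bar\alpha\in\lambda^{\langle m\rangle}$ with $F^*[\bar x]\rest\ell=F[\bar\alpha]\rest\ell$. Hence $F^*[\bar x]$ lies in every closed set which contains all the $F[\bar\alpha]$.
\end{proof}

\begin{theorem}\label{laws}
Assume $\MA_\lambda$. Let $F$ be an $n$--dominated labelling of the infinite cardinal $\lambda$ which obeys the $\Sigma^1_2$ laws $(m_i,R_i)$, $i<\omega$. Then there are a $\Pi^1_1$ $n$--graph $G$ on $\baire$ with a clique of size $\lambda$, and a Borel labelling $F^*$ of $\baire$ which obeys all these laws on every infinite $G$--clique.
\end{theorem}

\begin{proof}
Adding dummy variables, we may assume $m_i\geq n$. Write
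\[R_i=\{\bar z:(\exists t\in\baire)(\varphi_i(\bar z,t)\in\WO)\},\]
where $\varphi_i$ is a Borel map into $\LO$. Let $S_i$ be the analytic set of pairs $(\bar z,r)$ such that $r\in\LO$ and some $\varphi_i(\bar z,t)$ embeds into $r$. Then:
\begin{enumerate}
\item[$(*)_1$] if $(\bar z,r)\in S_i$ and $r\in\WO$, then $\bar z\in R_i$,
\item[$(*)_2$] if $\bar z\in R_i$, then there is $\zeta<\omega_1$ such that $(\bar z,r)\in S_i$ for all $r\in\WO$ with $|r|\geq\zeta$.
\end{enumerate}
Let $g$ and $c:[\lambda]^n\to\omega_1$ witness that $F$ is $n$--dominated. For $\xi<\omega_1$ there are only countably many values $F[\bar\alpha]$ with $\bar\alpha\in\lambda^{\langle m_i\rangle}$ and $c[\rng(\bar\alpha)]\leq\xi$. So a single $h(\xi)<\omega_1$ serves as $\zeta$ in $(*)_2$ for all of them and all $i$. For $\bar\beta\in\lambda^{\langle n\rangle}$ choose $r(\bar\beta)\in\WO$ of order type $h(c(\rng(\bar\beta)))$. Considering an $n$--subtuple on which $c$ is largest, we get
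\begin{enumerate}
\item[$(*)_3$] for each $\bar\alpha\in\lambda^{\langle m_i\rangle}$ there is $\sigma\in(m_i)^{\langle n\rangle}$ with $(F[\bar\alpha],r(\bar\alpha\circ\sigma))\in S_i$.
\end{enumerate}
For each $i$ this is an analytic law for the pair $(F,r)$. Write it as the projection of a closed set, and choose a witness $W_i(\bar\alpha)\in\baire$ for each $\bar\alpha$. The labelling which codes $F$, $r$ and all the $W_i$ (padded with zeros where undefined) obeys the corresponding closed laws.

Apply Lemma \ref{closed} to this labelling. We obtain $\Gamma$, reals $y_\alpha$, and Borel functions $F^*,r^*$ which satisfy $(*)_3$ on every infinite $\Gamma$--clique. Let $G$ consist of the injective $n$--tuples $\bar x$ whose entries are pairwise $\Gamma$--adjacent and which satisfy $r^*(\bar x\circ\sigma)\in\WO$ for all permutations $\sigma$ of $n$. This is a $\Pi^1_1$ $n$--graph, and by \ref{closed}(1) the $y_\alpha$ form a $G$--clique. An infinite $G$--clique is a $\Gamma$--clique on which $r^*$ takes values in $\WO$. By $(*)_3$ and $(*)_1$, the labelling $F^*$ obeys each $(m_i,R_i)$ on it.
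\end{proof}

\section{Cliques and packings under Martin's Axiom}
We apply Theorem \ref{laws} twice. The first application gives graphs with a prescribed clique number. It uses a transfinite form of the familiar argument behind Kuratowski's characterization of the $\aleph_m$ \cite{Ku}.

\begin{definition}\label{walk}
A {\em $\gamma$--walk\/} consists of a tree $T$ of finite injective sequences from $\omega_\gamma$ and functions $\ell:T\to\gamma+1$ and $N:T\to\omega$. Writing $D_s=\{a:s\conc\langle a\rangle\in T\}$, we demand for all $s\in T$:
\begin{enumerate}
\item[(W1)] $D_\emptyset=\omega_\gamma$ and $\ell(\emptyset)=\gamma$,
\item[(W2)] if $\ell(s)=0$, then the numbers $N(s\conc\langle a\rangle)$ for $a\in D_s$ are distinct, and $\ell(s\conc\langle a\rangle)=0$,
\item[(W3)] if $\ell(s)>0$, then $\ell(s\conc\langle a\rangle)<\ell(s)$ for $a\in D_s$, and for distinct $a,b\in D_s$ either $b\in D_{s\conc\langle a\rangle}$ or $a\in D_{s\conc\langle b\rangle}$.
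\end{enumerate}
The walk is {\em $n$--dominated\/} if, for some injection $j:\gamma+1\to\omega_1$, the function
\[g(w)=\max\{j(\ell(s)):s\in T,\ \rng(s)\subseteq w\}\]
is $n$--dominated.
\end{definition}

\begin{lemma}\label{walks}
For every $\gamma$ there is a $\gamma$--walk. If $\gamma<\omega_1+n$, then every $\gamma$--walk is $n$--dominated.
\end{lemma}

\begin{proof}
Build $T$ recursively, keeping $|D_s|\leq\aleph_{\ell(s)}$. If $\ell(s)>0$, well-order $D_s$ in type at most $\omega_{\ell(s)}$ and let $D_{s\conc\langle a\rangle}$ be the set of predecessors of $a$. Its size is at most $\aleph_\beta$ for some $\beta<\ell(s)$; let $\ell(s\conc\langle a\rangle)$ be such a $\beta$. If $\ell(s)=0$, use $N$ to enumerate $D_s$ and let each $D_{s\conc\langle a\rangle}$ be empty.

Suppose $\gamma<\omega_1+n$. Put $j(\xi)=n+\xi$ for countable $\xi$, and $j(\omega_1+i)=i$ for $i<n$. If $s\in T$ has length at least $n$, then $\ell(s)\leq\ell(s\rest n)<\omega_1$, so $j(\ell(s))\leq j(\ell(s\rest n))$. Hence $g$ is dominated by its own restriction to $[\omega_\gamma]^n$.
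\end{proof}

\begin{theorem}\label{exact}
Assume $\MA_{\aleph_\gamma}$ and $\gamma<\dd$, and suppose that some $\gamma$--walk is $n$--dominated. Then every perfect Abelian Polish group has a $G_\delta$ subset $B$ such that, for all $k\leq\aleph_0$, the largest size of an $(n,k)$--packing for $B$ is $\aleph_\gamma$.
\end{theorem}

\begin{proof}
Let $\prec$ be the strict part of a $\Delta^1_2$ prewellordering of length greater than $\gamma$. For $\beta\leq\gamma$ let $e_\beta$ be a real of rank $\beta$. The label of $s\in\Seq(\omega_\gamma)$ records whether $s\in T$. If so, it also records whether $\ell(s)=0$ (we then call $s$ {\em terminal\/}), the number $N(s)$, and the real $e(s)=e_{\ell(s)}$. This labelling is $n$--dominated. Treating the corresponding data for the empty sequence as constants, it obeys the following $\Sigma^1_2$ laws, finitely many for each length of $s$:
\begin{itemize}
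\item all sequences of length $1$ are in $T$,
\item if $s\in T$ is terminal and $a,b\in D_s$ are distinct, then $N(s\conc\langle a\rangle)\neq N(s\conc\langle b\rangle)$,
\item if $s\in T$ is not terminal and $a\in D_s$, then $e(s\conc\langle a\rangle)\prec e(s)$,
\item if $s\in T$ is not terminal and $a,b\in D_s$ are distinct, then $b\in D_{s\conc\langle a\rangle}$ or $a\in D_{s\conc\langle b\rangle}$.
\end{itemize}
Let $G,F^*$ be given by Theorem \ref{laws}, and let $Y$ be an infinite $G$--clique. The labels $F^*$ define a set $T^*$ of sequences from $Y$, sets $D^*_s\subseteq Y$ and reals $e^*(s)$ obeying these laws. We show by induction on $\beta$ that
\begin{enumerate}
\item[$(\odot)$] if $s\in T^*$ and $e^*(s)$ has rank $\beta$, then $|D^*_s|\leq\aleph_\beta$.
\end{enumerate}
If $s$ is terminal, then $D^*_s$ is countable. Otherwise the inductive hypothesis gives $|D^*_{s\conc\langle a\rangle}|<\aleph_\beta$ for all $a\in D^*_s$. Suppose $|D^*_s|>\aleph_\beta$. Take $A\subseteq D^*_s$ of size $\aleph_\beta$, and choose $b\in D^*_s$ outside $A$ and outside all $D^*_{s\conc\langle a\rangle}$ with $a\in A$. The last law gives $A\subseteq D^*_{s\conc\langle b\rangle}$, a contradiction.

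For $s=\emptyset$ we obtain $|Y|\leq\aleph_\gamma$. So the largest $G$--cliques have size $\aleph_\gamma$, and Theorem \ref{transl} finishes the proof.
\end{proof}

The second application is the converse of Theorem \ref{torank}.

\begin{proposition}\label{fromrank}
Assume $\MA_\lambda$, where $\aleph_0\leq\lambda<\lambda^{(n)}$. Then some $\Pi^1_1$ $n$--graph has a clique of size $\lambda$ but no perfect clique.
\end{proposition}

\begin{proof}
Let $(d,f,\rho)$ be an $n$--dominated $\vare$--ranking of $\lambda$ with $\vare<\dd$. Using a $\Delta^1_2$ prewellordering, fix
\begin{enumerate}
\item[$(\dagger)$] a well-founded $\Sigma^1_2$ relation $\prec$ and reals $e_\xi$ ($\xi<\omega_1$) such that $\rho(\xi)<\rho(\zeta)$ implies $e_\xi\prec e_\zeta$.
\end{enumerate}
Also fix $q_\xi\in\WO$ with $|q_\xi|=\xi$. For $\bar\alpha\in\Seq(\lambda)$ with range $w$, let the label of $\bar\alpha$ consist of the position $J(\bar\alpha)$ of $d(w)$ in $\bar\alpha$ and the reals $q(\bar\alpha)=q_{f(w)}$ and $e(\bar\alpha)=e_{f(w)}$. This labelling is $n$--dominated, as witnessed by $f$. It obeys the following laws for all $i<m<\omega$.
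\begin{enumerate}
\item[(a)] If $\bar x$ has length $m$, then $J(\bar x)<m$ and $q(\bar x)\in\WO$.
\item[(b)] Let $x_0,\ldots,x_m$ be distinct, let $\bar x=\langle x_0,\ldots,x_{m-1}\rangle$, and let $\bar x'$ result from $\bar x$ by replacing $x_i$ with $x_m$. If $J(\bar x)=J(\bar x')=i$ and $|q(\bar x)|=|q(\bar x')|$, then $e(\bar x\conc\langle x_m\rangle)\prec e(\bar x)$.
\end{enumerate}
Indeed, (b) is a restatement of $(\circledast)$. In the presence of (a) these laws are $\Sigma^1_2$. Let $G$ and Borel functions $J^*,q^*,e^*$ be given by Theorem \ref{laws}.

Suppose $P$ is a perfect $G$--clique. The image of $P^{\langle m\rangle}$ under $q^*$ is an analytic subset of $\WO$, so it is bounded. Hence $\bar x\mapsto(J^*(\bar x),|q^*(\bar x)|)$ is a Borel map from $P^{\langle m\rangle}$ into a countable discrete space. Its restriction to some comeager subset of $P^m$ is continuous. By Mycielski's theorem there is a Cantor set $Q\subseteq P$ such that these maps are continuous on $Q^{\langle m\rangle}$ for all $m$.

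Given $\bar x\in Q^{\langle m\rangle}$, let $i=J^*(\bar x)$ and choose a new point $x_m\in Q$ close enough to $x_i$. Then (b) applies, and $e^*(\bar x\conc\langle x_m\rangle)\prec e^*(\bar x)$. Repeating this we get an infinite $\prec$--descending sequence, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\bbH$ be a perfect Abelian Polish group, let $2\leq n<\omega$ and $k\leq\aleph_0$, and let $\lambda$ be an infinite cardinal. Consider the following statements.
\begin{enumerate}
\item[(a)] Some $G_\delta$ set $B\subseteq\bbH$ has an $(n,0)$--packing of size $\lambda$ but no perfect $(n,\aleph_0)$--packing.
\item[(b)] Some analytic set $B\subseteq\bbH$ has an $(n,k)$--packing of size $\lambda$ but no perfect $(n,k)$--packing.
\item[(c)] Some $\Pi^1_1$ $n$--graph has a clique of size $\lambda$ but no perfect clique.
\item[(d)] Some $\Sigma^1_2$ $n$--graph has a clique of size $\lambda$ but no perfect clique.
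\item[(e)] $\lambda<\lambda^{(n)}$.
\end{enumerate}
Then {\rm (a)}$\Leftrightarrow${\rm (b)}$\Leftrightarrow${\rm (c)}$\Rightarrow${\rm (d)}$\Rightarrow${\rm (e)}. Under $\MA_\lambda$ all five are equivalent.
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial, and (c)$\Rightarrow$(a) is Theorem \ref{transl}. For analytic $B$, the injective tuples $\bar x$ with $|\bigcap_{i<n}(B+x_i)|\leq k$ form a $\Pi^1_1$ $n$--graph. This is immediate for finite $k$, and for $k=\aleph_0$ it is the Mazurkiewicz--Sierpi\'nski theorem \cite[29.19]{K}. So (b)$\Rightarrow$(c). Finally, (d)$\Rightarrow$(e) is Theorem \ref{torank}, and under $\MA_\lambda$ the implication (e)$\Rightarrow$(c) is Proposition \ref{fromrank}.
\end{proof}

\section{The value of the threshold}
In this section $\bbH$ is any perfect Abelian Polish group of the final model, and $k\leq\aleph_0$ is arbitrary. Note that $\pack_{n,k}(\{0\})=\con$.

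\begin{theorem}\label{gch}
Suppose that $\bV$ is a ccc extension of a model of GCH, and that $\MA+\con\geq\aleph_{\omega_1+n}$ holds in $\bV$. Then in $\bV$:
\begin{enumerate}
\item $\lambda_{\omega_1}=\aleph_{\omega_1}$ and $\lambda^{(n)}=\aleph_{\omega_1+n}$,
\item the infinite values of $\pack_{n,k}$ on Borel subsets of $\bbH$ are exactly $\con$ and the cardinals $\aleph_\gamma$ with $\gamma<\omega_1+n$. Each is attained by a $G_\delta$ set.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{ctble} and \ref{morley}, every $\lambda<\lambda_{\omega_1}$ is at most $\aleph_{\omega\cdot(1+\vare)}$ for some countable $\vare$. So $\lambda_{\omega_1}=\aleph_{\omega_1}$, and both bounds in Proposition \ref{bounds} then give the value $\aleph_{\omega_1+n}$.

By Theorem \ref{main}, a Borel set without a perfect packing has $\pack_{n,k}$ at most $\aleph_{\omega_1+n-1}$. The listed values occur by Lemma \ref{walks} and Theorem \ref{exact}.
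\end{proof}

What keeps the threshold low in these models is the Erd\H{o}s--Rado theorem of the ground model. To raise it, we force domination by pairs before forcing MA.

\begin{lemma}\label{dominate}
Assume CH. Let $Z$ be an uncountable set and $g:\fin(Z)\to\omega_1$. There is a $\sigma$--closed $\aleph_2$--cc forcing notion $\bbQ$ of size at most $|Z|^{\aleph_0}$ which makes $g$ $2$--dominated.
\end{lemma}

\begin{proof}
Conditions are pairs $(A,c)$, where $A\subseteq Z$ is countable, $c:[A]^2\to\omega_1$, and $g(w)\leq c[w]$ for all finite $w\subseteq A$ with $|w|\geq 2$. The order is extension. Clearly $\bbQ$ is $\sigma$--closed.

Suppose two conditions $(A,c),(A',c')$ agree on $[A\cap A']^2$, and let $A''\supseteq A\cup A'$ be countable. Extend $c\cup c'$ by giving each new pair from $A''$ the value $\sup\{g(w):w\in\fin(A'')\}$. A finite subset of $A''$ with at least two points lies in $A$, or lies in $A'$, or contains a new pair. So we have obtained a common extension.

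It follows that each point of $Z$ can be added to any condition. By CH and the $\Delta$--system lemma, it also follows that $\bbQ$ is $\aleph_2$--cc. The union of the generic filter dominates $g$.
\end{proof}

\begin{theorem}\label{vary}
Assume GCH. Let $\mu$ be either $\aleph_{\omega_2}$ or a successor cardinal between $\aleph_{\omega_1}$ and $\aleph_{\omega_2}$, and let $\kappa>\aleph_{\omega_2}$ be regular. There is a cardinal preserving extension, by a $\sigma$--closed forcing followed by a ccc forcing, in which:
\begin{enumerate}
\item $\MA$ holds, $\con=\kappa$ and $\lambda_{\omega_1}=\aleph_{\omega_1}$,
\item $\lambda^{(2)}=\min(\mu^+,\aleph_{\dd})$,
\item the infinite values of $\pack_{2,k}$ on Borel subsets of $\bbH$ are exactly $\con$ and the infinite cardinals below $\lambda^{(2)}$. Each is attained by a $G_\delta$ set.
\end{enumerate}
Here $\dd$ is computed in the extension.
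\end{theorem}

\begin{proof}
Call the ground model $\bV_0$. For each $\gamma<\omega_2$ with $\aleph_\gamma\leq\mu$, fix a $\gamma$--walk and an injection $\gamma+1\to\omega_1$, and let $g_\gamma$ be the resulting function from Definition \ref{walk}. Let $Z$ be the disjoint union of these $\omega_\gamma$, so $|Z|=\mu$. Let $g$ agree with $g_\gamma$ on subsets of the $\gamma$-th summand, and be $0$ elsewhere.

Let $\bW$ be the extension by the forcing $\bbQ$ of Lemma \ref{dominate}. Then $|\bbQ|\leq\mu$, and in $\bW$ all our walks are $2$--dominated. Counting nice names shows that $\kappa^{<\kappa}=\kappa$ in $\bW$. If $\mu$ is a successor, it also shows that
\begin{enumerate}
\item[$(\star)$] $(2^{\aleph_{\omega_1}})^{\bW}\leq(\mu^{\aleph_{\omega_1}})^{\bV_0}=\mu$.
\end{enumerate}
Let $\bV$ be a ccc extension of $\bW$ satisfying $\MA+\con=\kappa$. The two-step iteration is $\aleph_2$--cc and preserves cardinals, so Lemma \ref{morley} applies to $\bV_0$ and $\bV$. As in \ref{gch}, it gives $\lambda_{\omega_1}=\aleph_{\omega_1}$.

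Work in $\bV$ and put $\chi=\min(\mu^+,\aleph_{\dd})$. If $\vare<\dd$, then by Lemma \ref{morley} a set with an $\vare$--ranking has size at most $\aleph_{\omega\cdot(1+\vare)}<\aleph_{\dd}$. If $\mu$ is a successor, then $(\star)$ and \ref{bounds}(2) show that a set with a $2$--dominated $\vare$--ranking has size at most $\mu$. For $\mu=\aleph_{\omega_2}$ this follows from the first bound. Thus for each $\vare<\dd$, the sizes of sets with a $2$--dominated $\vare$--ranking are bounded by a cardinal below $\chi$. Consequently $\lambda^{(2)}\leq\chi$. Since the ordinal $\vare$ in Theorem \ref{torank} depends only on the graph, we also have $\pack_{2,k}(B)<\chi$ for every Borel set $B$ without a perfect $(2,k)$--packing.

Conversely, let $\aleph_\gamma<\chi$. Then $\gamma<\dd\leq\omega_2$ and $\aleph_\gamma\leq\mu$, so there is a $2$--dominated $\gamma$--walk. By Theorem \ref{exact}, the largest $(2,k)$--packings for some $G_\delta$ set have size $\aleph_\gamma$. As $\aleph_\gamma<\con$, this set has no perfect packing, and Theorem \ref{main} gives $\aleph_\gamma<\lambda^{(2)}$.
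\end{proof}

\section{Conclusions and Questions}

\begin{conclusion}\label{values}
Let $\chi$ be $\aleph_{\omega_2}$, or $\aleph_{\gamma+2}$ with $\omega_1\leq\gamma<\omega_2$, as computed in $\mathbf L$. Then $\mathbf L$ has a cardinal preserving extension in which $\MA$ holds, $\con>\aleph_{\omega_2}$, $\lambda_{\omega_1}=\aleph_{\omega_1}$, and the following are true.
\begin{enumerate}
\item A Borel set of reals with $\chi$ pairwise disjoint translations has a perfect set of them.
\item For each infinite $\lambda<\chi$, some $G_\delta$ set of reals has $\lambda$, but not $\lambda^+$, pairwise disjoint translations.
\end{enumerate}
\end{conclusion}

\begin{proof}
Apply Theorem \ref{vary} over $\mathbf L$, with $\mu=\aleph_{\omega_2}$ or $\mu=\aleph_{\gamma+1}$. In the extension $\omega_1=\omega_1^{\mathbf L}$ and $\MA_{\aleph_1}$ holds. By Martin and Solovay \cite{MS}, every set of reals of size $\aleph_1$ is then $\Pi^1_1$. In particular so is every well-order of $\aleph_1$ reals, and hence $\dd=\omega_2$. Thus $\lambda^{(2)}=\chi$.
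\end{proof}

The ordinal $\dd$ cannot in general be replaced by $\omega_2$. Under CH we have $\dd<\omega_2$, since there are only $\aleph_1$ prewellorderings to consider. By Neeman and Zapletal \cite{NZ}, suitable large cardinals imply that small proper forcing does not change the theory of $\mathbf L(\mathbb R)$ with ordinal parameters, and so does not change $\dd$. Over such a ground model, Theorem \ref{vary} with $\mu=\aleph_{\omega_2}$ gives $\lambda^{(2)}=\aleph_{\dd}<\aleph_{\omega_2}$.

Over an arbitrary ground model we have the following counterpart of \cite[Conclusions 7.1 and 7.2]{RS3}.

\begin{conclusion}
Let $\bbH$ be a perfect Abelian Polish group and $\lambda$ an infinite cardinal.
\begin{enumerate}
\item If $\lambda<\lambda^{(2)}$, then some ccc forcing adds a $G_\delta$ subset of $\bbH$ with $\lambda$ pairwise disjoint translations, but with no perfect set of translations having pairwise countable intersections.
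\item If $\lambda\geq\lambda^{(2)}$, then every analytic subset of $\bbH$ with $\lambda$ pairwise disjoint translations has a perfect set of them.
\end{enumerate}
\end{conclusion}

\begin{proof}
For (1), force $\MA_\lambda$. The ranking survives, and so does $(\dagger)$, by Shoenfield absoluteness. Nothing else is used in the proof of \ref{fromrank}, so we may finish with Theorem \ref{transl}. Part (2) is contained in Theorem \ref{main}.
\end{proof}

Recall from \cite{BLR} that $\mathfrak{sq}(\Pi^1_1)$ is the least cardinal $\lambda$ such that every coanalytic relation with a $\lambda$--square has a $\con$--square. The squares in a relation $R$ correspond to the cliques of the graph joining distinct $x,y$ when $\{x,y\}^2\subseteq R$. Conversely, the cliques of a graph correspond to the squares in its union with the diagonal. So Theorem \ref{main} yields:

\begin{conclusion}
If $\MA$ holds and $\lambda^{(2)}\leq\con$, then $\mathfrak{sq}(\Pi^1_1)=\lambda^{(2)}$. In particular $\mathfrak{sq}(\Pi^1_1)$ can take any of the values $\chi$ of Conclusion \ref{values}.
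\end{conclusion}

All the values of $\lambda^{(2)}$ obtained here are limit cardinals or double successors.

\begin{problem}
Can $\lambda^{(2)}$ be the successor of a singular cardinal?
\end{problem}

Claim \ref{amalg} amalgamates two conditions at a time. With three conditions, new triangles of old edges may appear.

\begin{problem}
Does Theorem \ref{laws} follow from Martin's Axiom for $\sigma$--centered forcing notions?
\end{problem}

Our upper bounds hold in all Polish groups, but Lemma \ref{generic} relies on a complete invariant metric.

\begin{problem}
Is $\lambda^{(n)}$ the exact threshold in every perfect Polish group?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BRS} M. Balcerzak, A. Ros{\l}anowski and S. Shelah, {\em Ideals without ccc}, J. Symbolic Logic 63 (1998), 128--148.

\bibitem{BLR} T. Banakh, N. Lyaskovska and D. Repov\v{s}, {\em Packing index of subsets in Polish groups}, arXiv:0804.1333.

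\bibitem{J} T. Jech, {\em Set Theory}, third millennium edition, Springer, 2003.

\bibitem{K} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kl} V. L. Klee, {\em Invariant metrics in groups (solution of a problem of Banach)}, Proc. Amer. Math. Soc. 3 (1952), 484--487.

\bibitem{KS} W. Kubi\'s and S. Shelah, {\em Analytic colorings}, Ann. Pure Appl. Logic 121 (2003), 145--161; arXiv:math/0212026.

\bibitem{Ku} K. Kuratowski, {\em Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem{MS} D. A. Martin and R. M. Solovay, {\em Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem{Mo} Y. N. Moschovakis, {\em Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{NZ} I. Neeman and J. Zapletal, {\em Proper forcing and $L(\mathbb R)$}, J. Symbolic Logic 66 (2001), 801--810.

\bibitem{RR} A. Ros{\l}anowski and V. Rykov, {\em Not so many non-disjoint translations}, arXiv:1711.04058.

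\bibitem{RS1} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many overlapping translations}, arXiv:1806.06283.

\bibitem{RS2} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many overlapping translations, II}, arXiv:1909.00937.

\bibitem{RS3} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many overlapping translations, III}, arXiv:2009.03471.

\bibitem{RS4} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many overlapping translations IV}, arXiv:2302.12964.

\bibitem{Sh} S. Shelah, {\em Borel sets with large squares}, Fund. Math. 159 (1999), 1--50; arXiv:math/9802134.

\end{thebibliography}

\end{document}
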